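\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\bmax}{\beta_{\mathrm{max}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the Weyl law for singular metrics with a variable degeneracy exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a compact manifold whose metric blows up at the boundary like $u^{-\alpha}$, where $u$ defines the boundary and the exponent $\alpha\in[0,2)$ depends on the boundary point. Colin de Verdi\`ere, Dietze and Tr\'elat found the Weyl law for the Friedrichs Laplacian of such a metric. We give a short proof of their theorem. One rescaling argument yields the pointwise limit of the spectral function, and all regimes of the Weyl law follow by integration. No triangulation, bracketing or Tauberian theorem is needed. Since the coefficients are never differentiated, the proof also covers continuous metrics with a H\"older exponent, a case that these authors left open.
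\end{abstract}

\section{Introduction and main results}
\subsection{Setting}

Throughout, $X$ is a compact smooth manifold of dimension $n+1\geq2$ and $M=\partial X$. The interior $X\setminus M$ carries a continuous Riemannian metric $g$, given on a collar $(0,1]_u\times M$ by
$$
g=u^{-\alpha(m)}\bar g .
$$
Here $\bar g$ is a continuous Riemannian metric on $[0,1]\times M$, and $\alpha:M\to[0,2)$ satisfies, for a fixed Riemannian distance $d_M$ on $M$,
\begin{equation}\label{eq:log}
\vert\alpha(m)-\alpha(m')\vert\,\vert\ln d_M(m,m')\vert\to0\qquad\textrm{uniformly as }d_M(m,m')\to0 .
\end{equation}
This holds for every H\"older function, hence for every $C^1$ function. We write
$$
\beta=\frac{2\alpha}{2-\alpha},\qquad \bmax=\max_M\beta,\qquad \beta_c=\frac2n .
$$
Let $\triangle_g\geq0$ be the Friedrichs Laplacian, defined by closing the form $\int\vert\nabla f\vert_g^2\,d\vol_g$ on $C_0^\infty(X\setminus M)$. Its spectrum is discrete (see Section \ref{sec:hardy}), and $N(\lambda)$ is the number of its eigenvalues in $[0,\lambda]$, with multiplicity.

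Three more objects enter the Weyl law. The first is the constant $\gamma_d$, equal to $(2\pi)^{-d}$ times the volume of the unit ball of $\R^d$. The second is the boundary metric $h_0$ of \cite[Section 2.1]{CDT26}, which comes with a height function $x$ on the collar:
$$
a(m)=\frac1{\vert du\vert_{\bar g(0,m)}},\qquad b=\frac{2a}{2-\alpha},\qquad h_0=b^{\beta}\,\bar g\vert_{TM},\qquad x=b(m)\,u^{1-\alpha(m)/2}.
$$
We put $x=1$ outside the collar. The third is defined for a number $\beta>\beta_c$ by
$$
A(\beta,n)=\gamma_n\sum_{j\geq1}\nu_j^{-\frac n4(2+\beta)},
$$
where the $\nu_j$ are the eigenvalues of the Friedrichs (Dirichlet) realization of
$$
P_1=-\partial_s^2+\frac{\beta n(\beta n+4)}{16s^2}+s^\beta\qquad\textrm{on }L^2(0,+\infty).
$$
The convergence of this series will come out of the proof.

\subsection{Main results}

When $\alpha$ and $\bar g$ are $C^1$, the following statement is the main theorem of Colin de Verdi\`ere, Dietze and Tr\'elat \cite[Theorem 1.3]{CDT26}. They pose the case of continuous $\bar g$ and H\"older $\alpha$ as an open problem.

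\begin{theorem}\label{thm:main}
The following asymptotics hold as $\lambda\to+\infty$.
\begin{enumerate}
\item If $\bmax>\beta_c$ then, for every $\bar\beta\in(\beta_c,\bmax)$,
$$
N(\lambda)\sim\int_{\{\beta\geq\bar\beta\}}A(\beta(m),n)\,\lambda^{\frac n4(2+\beta(m))}\,d\vol_{h_0}(m).
$$
\item If $\bmax\leq\beta_c$ then, with $\dist$ the $g$-distance,
$$
N(\lambda)\sim\gamma_{n+1}\,\lambda^{\frac{n+1}2}\,\vol_g\big(\{\dist(\cdot,M)\geq\lambda^{-1/2}\}\big).
$$
\end{enumerate}
\end{theorem}

We deduce both items from a pointwise statement. Let $h$ be a continuous, possibly incomplete, metric on a manifold without boundary. Let $\Pi_h=\mathbf 1_{[0,1]}(\triangle_h)$ be the spectral projector of its Friedrichs Laplacian, and let $\mathcal H_h$ be the range of $\Pi_h$. The elements of $\mathcal H_h$ are continuous functions, and point evaluations are bounded on $\mathcal H_h$ (Lemma \ref{lem:holder}). The \emph{spectral function} of $h$ is
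\begin{equation}\label{eq:e}
e_h(z)=\sup\big\{\vert f(z)\vert^2\ \mid\ f\in\mathcal H_h,\ \Vert f\Vert_{L^2(\vol_h)}\leq1\big\}=\sum_j\vert f_j(z)\vert^2,
\end{equation}
where $(f_j)$ is any orthonormal basis of $\mathcal H_h$. Since $\triangle_{\lambda g}=\lambda^{-1}\triangle_g$,
\begin{equation}\label{eq:trace}
N(\lambda)=\dim\mathcal H_{\lambda g}=\lambda^{\frac{n+1}2}\int_Xe_{\lambda g}\,d\vol_g .
\end{equation}
By the Fourier transform, the spectral function of Euclidean $\R^{n+1}$ equals $\gamma_{n+1}$. For a number $\beta\geq0$, the spectral function of the \emph{model metric}
$$
g_\beta=ds^2+s^{-\beta}\vert dy\vert^2\qquad\textrm{on }(0,+\infty)\times\R^n
$$
depends only on $s$. We call it $E_\beta(s)$.

\begin{theorem}\label{thm:local}
Let $\lambda_k\to+\infty$ and let $z_k\in X\setminus M$ converge to $z\in X$. Assume that $\sqrt{\lambda_k}\,x(z_k)\to s_0\in(0,+\infty]$. Then
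$$
\lim_{k\to+\infty}e_{\lambda_kg}(z_k)=
\begin{cases}
\gamma_{n+1}&\textrm{if }s_0=+\infty,\\
E_{\beta(z)}(s_0)&\textrm{if }s_0<+\infty\quad(\textrm{in which case }z\in M).
\end{cases}
$$
\end{theorem}

\paragraph{Novelty and comparison with the literature.}
For a constant exponent, the Weyl law goes back to Vulis and Solomyak \cite{VS74}. The expression of $A(\beta,n)$ and the separation of variables behind it are taken from \cite{CDHDT24}. For a variable exponent, the only proof we know is that of \cite{CDT26}. It uses a quasi-isometric normal form, triangulations of $M$ with finitely many shapes, and Dirichlet--Neumann bracketing on a different family of cells in each regime. The cells are then handled by uniform Weyl estimates, and by convergence results and eigenvalue bounds for truncated one-dimensional operators.

None of these steps occurs below, and no Weyl law, classical or singular, is assumed. The uniformity that they serve to obtain comes here from allowing the point $z_k$ to move. Apart from basic analysis and geometry, we quote only the interior H\"older estimate for uniformly elliptic equations, stated in Appendix \ref{app:holder}. As in \cite{CDT26}, no remainder estimate is obtained.

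Several of the ideas are borrowed. Chitour, Prandi and Rizzi \cite{CPR24} use Hardy's inequality to discard a thin boundary layer and exploit the slow variation of the truncated volume; so does \cite{CDT26}. Davies \cite{Dav00} derives boundary decay of the spectral density from Hardy's inequality. Weyl laws are proved by rescaling heat kernels in \cite{AHT18,CHT22,ZZ19}, and Yan \cite{Yan26} rescales at moving points to get a local Weyl law on Ricci shrinkers. For a constant $\beta>\beta_c$, Dietze and Read \cite{DR24} identified $E_\beta(s)s^{-n\beta/2}$, up to normalization, as the weak limit of the rescaled density of eigenfunctions. Our comparison of resolvents is a simple instance of Mosco convergence \cite{Mos94}, and the extra variable in Appendix \ref{app:holder} is a familiar device for sums of eigenfunctions \cite{JL99}.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:local}}

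\paragraph{Strategy of the proof.}
By Hardy's inequality, the layer $\{x<\delta\lambda^{-1/2}\}$ carries a fraction $\mathrm O(\delta^2)$ of the integral \eqref{eq:trace}. Seen from a point outside this layer, $\lambda g$ is close to a Euclidean metric or to a model metric. The same inequality shows that the resolvents converge, and interior regularity turns this into Theorem \ref{thm:local}. We then integrate, letting first $\lambda\to+\infty$ and then $\delta\to0$. The threshold $\beta_c$ appears only in this last step, because $s^{-n\beta/2}$ is integrable at infinity exactly when $\beta>\beta_c$.

\subsection{Volume and distance in the collar}

We have $u^{-\alpha}\bar g\vert_{TM}=x^{-\beta}h_0$ and, at fixed $m$, $dx=a\,u^{-\alpha/2}du$. Label the points of the collar by $(x,m)$, with $0<x\leq b(m)$. Then
\begin{equation}\label{eq:vol}
d\vol_g=J\,x^{-n\beta(m)/2}\,dx\,d\vol_{h_0}(m),
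\end{equation}
where $J$ is the density of $\vol_{\bar g}$ with respect to $a\,du\,d\vol_{\bar g\vert_{TM}}$. The function $J$ is continuous and positive on the closed collar, and $J=1$ on $M$.

Assumption \eqref{eq:log} implies that, for every fixed $K$,
\begin{equation}\label{eq:freeze}
u^{\alpha(m)-\alpha(m')}\to1\qquad\textrm{as }u\to0,\textrm{ uniformly for }d_M(m,m')\leq Ku .
\end{equation}
For $u\leq1/2$, a path from $(u,m)$ to $M$ must leave the box $\{\vert u'-u\vert<u/2,\ d_M(m',m)<u\}$. On this box $g\geq c\,u^{-\alpha(m)}\bar g$ by \eqref{eq:freeze}, so the path has length at least $c'x$. On the other hand, the segment $(0,u]\times\{m\}$ has length at most $Cx$. Thus there is $K_0>1$ such that, for small $r>0$,
\begin{equation}\label{eq:dist}
\{x\geq K_0r\}\subset\{\dist(\cdot,M)\geq r\}\subset\{x\geq r/K_0\}.
\end{equation}

\subsection{Interior regularity and Hardy's inequality}\label{sec:hardy}

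The first lemma is proved in Appendix \ref{app:holder}.

\begin{lemma}\label{lem:holder}
Let $h$ be a continuous metric on an $(n+1)$-manifold, with $K^{-1}\vert dw\vert^2\leq h\leq K\vert dw\vert^2$ on a coordinate ball $\{\vert w\vert<2r_0\}$. There are $\theta\in(0,1)$ and $C>0$, depending only on $n,K,r_0$, such that
$$
\Vert f\Vert_{C^\theta(\{\vert w\vert\leq r_0\})}\leq C\Vert f\Vert_{L^2(\vol_h)}\qquad\forall f\in\mathcal H_h .
$$
\end{lemma}

\begin{lemma}\label{lem:hardy}
There is $C_0>0$ such that every $f$ in the form domain of $\triangle_g$ satisfies
$$
\int_Xx^{-2}\vert f\vert^2\,d\vol_g\leq C_0\int_X\big(\vert\nabla f\vert_g^2+\vert f\vert^2\big)\,d\vol_g .
$$
\end{lemma}

\begin{proof}
It suffices to bound the integral over the collar, for real $f\in C_0^\infty(X\setminus M)$. Fix $m$ and put $p=(n-1)\alpha(m)/2\geq0$. An integration by parts gives
$$
(p+1)\int_0^1u^{-p-2}f^2\,du=-f(1,m)^2+2\int_0^1u^{-p-1}f\,\partial_uf\,du .
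$$
By the Cauchy--Schwarz inequality, $\int_0^1u^{-p-2}f^2\,du\leq4\int_0^1u^{-p}(\partial_uf)^2\,du$. Now integrate over $M$, using
\[
x^{-2}d\vol_g\leq Cu^{-p-2}\,du\,d\vol_{h_0},\qquad
u^{-p}(\partial_uf)^2\,du\,d\vol_{h_0}\leq C\vert\nabla f\vert_g^2\,d\vol_g .\qedhere
\]
\end{proof}

From now on, $\lambda\geq1$, and $\delta\in(0,\frac12)$ satisfies $2C_0\delta^2<1$. Define
$$
N_\delta(\lambda)=\lambda^{\frac{n+1}2}\int_{\{x\geq\delta\lambda^{-1/2}\}}e_{\lambda g}\,d\vol_g .
$$
By Lemma \ref{lem:hardy}, each $f\in\mathcal H_{\lambda g}$ has at most the fraction $\delta^2\lambda^{-1}C_0(\lambda+1)\leq2C_0\delta^2$ of its $L^2$ mass in $\{x<\delta\lambda^{-1/2}\}$. Summing over an orthonormal basis, we get
\begin{equation}\label{eq:layer}
(1-2C_0\delta^2)\,N(\lambda)\leq N_\delta(\lambda)\leq N(\lambda).
\end{equation}
Since $e_{\lambda g}$ is locally bounded by Lemma \ref{lem:holder}, this argument also shows that $\dim\mathcal H_{\lambda g}<+\infty$, so the spectrum is discrete.

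\subsection{The pointwise Weyl law}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Set $g_k=\lambda_kg$ and $W_k=1+(\lambda_kx^2)^{-1}$.

\smallskip
\noindent\emph{Step 1: convergence of the metrics.}
We construct an open set $Y\subset\R^{n+1}$ containing $0$, and coordinates $w$ on $X\setminus M$ centered at $z_k$ whose range contains any given compact subset of $Y$ for large $k$, with the following properties:
\begin{itemize}
\item[(i)] in these coordinates, $g_k\to g_\infty$ and $W_k\to W$ locally uniformly on $Y$;
\item[(ii)] $(Y,g_\infty)$ is Euclidean space if $s_0=+\infty$, and otherwise it is isometric to the model $g_{\beta(z)}$, the origin being sent to $(s_0,0)$;
\item[(iii)] the metric $Wg_\infty$ is complete on $Y$.
\end{itemize}
If $z\notin M$, take a chart at $z$ and write its points as $z_k+\lambda_k^{-1/2}w$. Then $Y=\R^{n+1}$, $g_\infty=g(z)$ and $W=1$.

If $z\in M$, take a chart of $M$ at $z$. Write $z_k=(u_k,m_k)$ and define $w=(v,y)\in\R\times\R^n$ by
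$$
(u,m)=(u_k,m_k)+\tau_ku_k\,(v,y),\qquad
\tau_k=\frac{b(m_k)}{\sqrt{\lambda_k}\,x(z_k)}\ \longrightarrow\ \tau=\frac{b(z)}{s_0}\in[0,+\infty).
$$
Let $Y=\{1+\tau v>0\}$. Since $\lambda_k\tau_k^2u_k^2=u_k^{\alpha(m_k)}$, we have
\begin{align*}
g_k&=u_k^{\alpha(m_k)-\alpha(m)}(1+\tau_kv)^{-\alpha(m)}\,\bar g_{ij}(u,m)\,dw^idw^j,\\
W_k&=1+u_k^{\alpha(m)-\alpha(m_k)}(1+\tau_kv)^{\alpha(m)-2}\,\tau_k^2\,b(m)^{-2}.
\end{align*}
In the rest of this step, $\alpha,\beta,a$ denote values at $z$, and $G=\bar g_{ij}(z)\,dw^idw^j$. By \eqref{eq:freeze}, property (i) holds with
$$
g_\infty=(1+\tau v)^{-\alpha}G,\qquad W=1+s_0^{-2}(1+\tau v)^{\alpha-2}.
$$
If $s_0=+\infty$, then $\tau=0$, and (ii) and (iii) are clear. Assume $s_0<+\infty$. As $a\,dv$ is a unit covector for $G$, there are linear coordinates $(v,y')$ in which $G=a^2dv^2+\vert dy'\vert^2$. The function $s=s_0(1+\tau v)^{1-\alpha/2}$ satisfies $ds=a(1+\tau v)^{-\alpha/2}dv$, so that
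$$
g_\infty=ds^2+s^{-\beta}\,\vert d(s_0^{\beta/2}y')\vert^2 .
$$
This is (ii). Finally $Wg_\infty\geq s_0^{-2}(1+\tau v)^{-2}G$, which is a multiple of a hyperbolic metric on the half-space $Y$. This gives (iii).

\smallskip
\noindent\emph{Step 2: convergence of the resolvents.}
Fix a probability measure $\mu$ on $Y$ with a smooth, compactly supported density. For large $k$, the coordinates $w$ carry it to $X\setminus M$. For $k$ large or $k=\infty$, let $\varphi_k=d\mu/d\vol_{g_k}$, and let $\sigma_k$ be the spectral measure of $\triangle_{g_k}$ associated with $\varphi_k$. Fix $t\geq1$ and put $Q_k(f)=\int(\vert\nabla f\vert_{g_k}^2+t\vert f\vert^2)\,d\vol_{g_k}$. By the Cauchy--Schwarz inequality for $Q_k$,
$$
S_k:=\int\frac{d\sigma_k(\eta)}{\eta+t}=\big\langle(\triangle_{g_k}+t)^{-1}\varphi_k,\varphi_k\big\rangle=\sup_{f\neq0}\frac{\vert\mu(f)\vert^2}{Q_k(f)} .
$$
The supremum is over the compactly supported Lipschitz functions on $X\setminus M$ (on $Y$ if $k=\infty$), which are a form core. We claim that $S_k\to S_\infty$.

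By (i), $Q_k(f)=(1+\mathrm o(1))Q_\infty(f)$ uniformly for $f$ supported in a fixed compact subset of $Y$. Hence $\liminf S_k\geq S_\infty$.

For the opposite bound, fix $\varepsilon>0$ and let $\chi=(1-\varepsilon\rho)_+$, where $\rho$ is the distance to $\supp\mu$ for the metric $Wg_\infty$. By (iii), $\chi$ has compact support in $Y$, so for large $k$ we may view it as a function on $X\setminus M$. We have $\vert\nabla\chi\vert^2_{g_\infty}\leq\varepsilon^2W$, hence $\vert\nabla\chi\vert^2_{g_k}\leq2\varepsilon^2W_k$ for large $k$. After rescaling, Lemma \ref{lem:hardy} gives $\int W_k\vert f\vert^2d\vol_{g_k}\leq(1+C_0)Q_k(f)$. Therefore, for every test function $f$ on $X\setminus M$,
$$
Q_k(\chi f)^{1/2}\leq Q_k(f)^{1/2}+\Big(\int\vert f\vert^2\vert\nabla\chi\vert_{g_k}^2\,d\vol_{g_k}\Big)^{1/2}\leq(1+C\varepsilon)\,Q_k(f)^{1/2},
$$
with $C=(2+2C_0)^{1/2}$. Since $\chi=1$ on $\supp\mu$, we obtain, uniformly in $f$,
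$$
\vert\mu(f)\vert^2=\vert\mu(\chi f)\vert^2\leq S_\infty\,Q_\infty(\chi f)\leq(1+\mathrm o(1))(1+C\varepsilon)^2S_\infty\,Q_k(f).
$$
As $\varepsilon$ is arbitrary, $\limsup S_k\leq S_\infty$, and the claim follows.

\smallskip
\noindent\emph{Step 3: convergence of the spectral functions.}
The masses $\Vert\varphi_k\Vert^2$ of the $\sigma_k$ are bounded. The functions $\eta\mapsto(\eta+t)^{-1}$, $t\geq1$, span a dense subspace of the continuous functions on $[0,+\infty)$ vanishing at infinity, by partial fractions and the Stone--Weierstrass theorem. So Step 2 shows that $\sigma_k\to\sigma_\infty$ vaguely on $[0,+\infty)$.

Moreover, $\sigma_\infty$ has no atom at $1$. Indeed, $g_\infty$ is isometric to $c^2g_\infty$ for every $c>0$; for the model, use $(s,y)\mapsto(cs,c^{1+\beta/2}y)$. If $1$ were an eigenvalue of $\triangle_{g_\infty}$, then every positive number would be one, which is impossible in a separable Hilbert space. Hence
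\begin{equation}\label{eq:proj}
\Vert\Pi_{g_k}\varphi_k\Vert^2=\sigma_k([0,1])\longrightarrow\sigma_\infty([0,1])=\Vert\Pi_{g_\infty}\varphi_\infty\Vert^2 .
\end{equation}

Now take $\mu$ supported in $\{\vert w\vert\leq r\}$, with $r$ small. By (i), Lemma \ref{lem:holder} applies on a fixed ball around $0$, with the same constants for all large $k$ and for $k=\infty$. Thus
$$
\vert\langle f,\varphi_k\rangle-f(0)\vert=\vert\mu(f)-f(0)\vert\leq Cr^\theta\Vert f\Vert\qquad\forall f\in\mathcal H_{g_k}.
$$
Taking suprema over the unit ball of $\mathcal H_{g_k}$, we find that $\Vert\Pi_{g_k}\varphi_k\Vert$ and $e_{g_k}(0)^{1/2}$ differ by at most $Cr^\theta$. Since $r$ is arbitrary, \eqref{eq:proj} gives $e_{g_k}(0)\to e_{g_\infty}(0)$. By (ii), this is the assertion.
\end{proof}

\begin{corollary}\label{cor:bounds}
Let $\delta,\varepsilon>0$. There are $C_\delta>0$ and $R>\delta$ such that, for large $\lambda$,
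$$
e_{\lambda g}\leq C_\delta\ \textrm{ on }\{x\geq\delta\lambda^{-1/2}\},\qquad
\vert e_{\lambda g}-\gamma_{n+1}\vert\leq\varepsilon\ \textrm{ on }\{x\geq R\lambda^{-1/2}\}.
$$
\end{corollary}

\begin{proof}
If one of the bounds failed for every choice of its constant, there would be counterexamples $(\lambda_k,z_k)$ with $\lambda_k\geq k$ and with $C_\delta=k$, respectively $R=k$. Along a subsequence, $(z_k,\sqrt{\lambda_k}\,x(z_k))$ converges in the compact space $X\times[\delta,+\infty]$. This contradicts Theorem \ref{thm:local}.
\end{proof}

\subsection{The case $\bmax>\beta_c$}

The constant is identified by the following computation, done in Appendix \ref{app:model}.

\begin{lemma}\label{lem:model}
For a number $\beta>\beta_c$, set $A_\delta(\beta)=\int_\delta^{+\infty}E_\beta(s)\,s^{-n\beta/2}\,ds$. Then, in $(0,+\infty]$,
$$
(1-2\delta^2)\,A(\beta,n)\leq A_\delta(\beta)\leq A(\beta,n).
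$$
\end{lemma}

\begin{proof}[Proof of the first item of Theorem \ref{thm:main}]
Fix $\delta$, and let $M_+$ be the compact set $\{\beta\geq\bar\beta\}$. By \eqref{eq:vol} and the substitution $x=s\lambda^{-1/2}$, the part of the collar above $M_+$ contributes
$\int_{M_+}I_\lambda(m)\,\lambda^{\frac n4(2+\beta(m))}\,d\vol_{h_0}(m)$
to $N_\delta(\lambda)$, where
$$
I_\lambda(m)=\int_\delta^{b(m)\sqrt\lambda}(Je_{\lambda g})(s\lambda^{-1/2},m)\,s^{-n\beta(m)/2}\,ds .
$$
By Corollary \ref{cor:bounds}, the integrand is at most a constant times $s^{-n\bar\beta/2}$, which is integrable on $[\delta,+\infty)$. Theorem \ref{thm:local} and dominated convergence then give
\begin{equation}\label{eq:cc}
I_{\lambda_k}(m_k)\to I(m):=A_\delta(\beta(m))<+\infty
\quad\textrm{whenever }\lambda_k\to+\infty\textrm{ and }m_k\to m\textrm{ in }M_+ .
\end{equation}
In particular, by Lemma \ref{lem:model}, $A(\beta(m),n)$ is finite. The function $I$ is continuous: given $m_k\to m$, apply \eqref{eq:cc} with $\lambda_k\geq k$ so large that $\vert I_{\lambda_k}(m_k)-I(m_k)\vert\leq1/k$. Since $I>0$ and $M_+$ is compact, \eqref{eq:cc} now shows that $I_\lambda/I\to1$ uniformly on $M_+$.

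Above $M\setminus M_+$ we have $x^{-n\beta/2}\leq Cx^{-n\bar\beta/2}$, and the complement of the collar has finite volume. By Corollary \ref{cor:bounds}, these two regions contribute to $N_\delta(\lambda)$ at most a constant times
$$
\lambda^{\frac{n+1}2}\Big(1+\int_{\delta\lambda^{-1/2}}^{+\infty}x^{-n\bar\beta/2}\,dx\Big)=\mathrm O\big(\lambda^{\frac n4(2+\bar\beta)}\big).
$$
This is negligible, because $\beta>(\bar\beta+\bmax)/2$ on a nonempty open subset of $M$. Therefore
$$
N_\delta(\lambda)\sim\int_{M_+}A_\delta(\beta(m))\,\lambda^{\frac n4(2+\beta(m))}\,d\vol_{h_0}(m).
$$
By \eqref{eq:layer} and Lemma \ref{lem:model}, every limit point of the ratio of the two sides of item 1 lies between $1-2\delta^2$ and $(1-2C_0\delta^2)^{-1}$. It remains to let $\delta\to0$.
\end{proof}

\subsection{The case $\bmax\leq\beta_c$}

\begin{proof}[Proof of the second item of Theorem \ref{thm:main}]
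Let $V(r)=\vol_g(\{x\geq r\})$ and fix $K>1$. For every $m$, the exponent $p=n\beta(m)/2$ lies in $[0,1]$, so that, for small $r$,
$$
\int_r^{Kr}x^{-p}\,dx\leq Kr^{1-p},\qquad\int_r^{b(m)}x^{-p}\,dx\geq r^{1-p}\ln\frac{b(m)}r .
$$
By \eqref{eq:vol}, it follows that $V(r)-V(Kr)=\mathrm O(V(r)/\vert\ln r\vert)$. Thus
\begin{equation}\label{eq:slow}
V(Kr)\sim V(r)\qquad\textrm{as }r\to0 .
\end{equation}
Take $r=\lambda^{-1/2}$ and $\varepsilon>0$. For large $\lambda$, Corollary \ref{cor:bounds} gives
$$
\big\vert\lambda^{-\frac{n+1}2}N_\delta(\lambda)-\gamma_{n+1}V(\delta r)\big\vert\leq\varepsilon V(Rr)+(C_\delta+\gamma_{n+1})\big(V(\delta r)-V(Rr)\big).
$$
By \eqref{eq:slow}, the right-hand side is $(\varepsilon+\mathrm o(1))V(r)$. Hence $N_\delta(\lambda)\sim\gamma_{n+1}\lambda^{\frac{n+1}2}V(r)$ for every $\delta$. Letting $\delta\to0$ in \eqref{eq:layer}, we get the same equivalent for $N(\lambda)$. Finally, $V(r)\sim\vol_g(\{\dist(\cdot,M)\geq r\})$ by \eqref{eq:dist} and \eqref{eq:slow}.
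\end{proof}

\appendix
\section{Appendix}

\subsection{Interior regularity}\label{app:holder}

We use the De Giorgi--Nash estimate in the following form \cite[Theorem 8.24]{GT01}. Let $\Omega'\Subset\Omega\subset\R^d$ be bounded domains. Let $F\in H^1(\Omega)$ be a weak solution of $\partial_i(a^{ij}\partial_jF)=0$, where $(a^{ij})$ is real, symmetric and measurable, with eigenvalues in $[\Lambda^{-1},\Lambda]$. Then $\Vert F\Vert_{C^\theta(\overline{\Omega'})}\leq C\Vert F\Vert_{L^2(\Omega)}$, where $\theta\in(0,1)$ and $C$ depend only on $d,\Lambda,\Omega',\Omega$.

\begin{proof}[Proof of Lemma \ref{lem:holder}]
For $f\in\mathcal H_h$, put $F(t,\cdot)=\cosh(t\sqrt{\triangle_h})f$. This is a smooth function of $t$ with values in the domain of $\triangle_h$. It satisfies $\partial_t^2F=\triangle_hF$ and $\Vert F(t,\cdot)\Vert\leq\cosh(t)\Vert f\Vert$. In particular, on $\Omega=(-1,1)\times\{\vert w\vert<2r_0\}$ it is an $H^1$ solution of the uniformly elliptic equation
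$$
\partial_t\big(\sqrt{\det h}\;\partial_tF\big)+\partial_i\big(\sqrt{\det h}\;h^{ij}\partial_jF\big)=0 ,
$$
with $\Vert F\Vert_{L^2(\Omega)}\leq C\Vert f\Vert$. Apply the estimate above and restrict to $t=0$.
\end{proof}

\subsection{Spectral function of the model metric}\label{app:model}

\begin{proof}[Proof of Lemma \ref{lem:model}]
Multiplication by $s^{-n\beta/4}$, followed by the Fourier transform in $y$, maps $L^2(\vol_{g_\beta})$ unitarily onto $L^2(ds\,d\xi)$. It turns $\triangle_{g_\beta}$ into the direct integral, over $\xi\in\R^n\setminus\{0\}$, of the Friedrichs operators
$$
-\partial_s^2+\kappa s^{-2}+\vert\xi\vert^2s^\beta,\qquad\kappa=\frac{\beta n(\beta n+4)}{16}>\frac34 .
$$
By scaling, their eigenvalues are $\vert\xi\vert^{4/(2+\beta)}\nu_j$, and their normalized eigenfunctions $\psi_{j,\xi}$ are dilates of those of $P_1$. The $j$-th eigenvalue is at most $1$ exactly when $\xi$ lies in the ball $B_j=\{\vert\xi\vert\leq\nu_j^{-(2+\beta)/4}\}$. Hence the finite sums
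$$
f(s,y)=(2\pi)^{-n/2}s^{n\beta/4}\sum_j\int_{B_j}c_j(\xi)\,\psi_{j,\xi}(s)\,e^{iy\cdot\xi}\,d\xi,\qquad c_j\in L^2(B_j),
$$
are dense in $\mathcal H_{g_\beta}$, and $\Vert f\Vert^2=\sum_j\Vert c_j\Vert^2$. Maximizing $\vert f(s,y)\vert$ as in \eqref{eq:e}, we obtain
$$
E_\beta(s)\,s^{-n\beta/2}=(2\pi)^{-n}\sum_{j\geq1}\int_{B_j}\vert\psi_{j,\xi}(s)\vert^2\,d\xi .
$$
For $\xi\in B_j$ we have $\kappa\int_0^{+\infty} s^{-2}\vert\psi_{j,\xi}\vert^2\,ds\leq1$, and so $1-2\delta^2\leq\int_\delta^{+\infty}\vert\psi_{j,\xi}\vert^2\,ds\leq1$. Since $(2\pi)^{-n}\sum_j\vert B_j\vert=A(\beta,n)$, the lemma follows by integrating over $s\geq\delta$.
\end{proof}

\end{document}
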